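# The one-loop Einstein–Hilbert term of Calabi–Yau orientifolds at large volume, and the Kähler potential it determines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop Einstein–Hilbert term of a type II Calabi–Yau orientifold is known as an integral of the new supersymmetric index. We rewrite this integral, exactly in $\alpha'$, as a matrix element of the squared closed string propagator, and deduce that tadpole cancellation makes it finite. We evaluate its leading large-volume term on an arbitrary Calabi–Yau threefold. We then compute the Kähler potential at second order in the backreaction of the branes, without off-shell amplitudes, and obtain the same functional. This makes the Kaluza–Klein-type correction conjectured by Berg, Haack and Pajer explicit, apart from local and seven-brane curvature terms that we leave undetermined. It also extends the correction to O6 and O5/O9 models, and shows that it vanishes when the D7 charge is cancelled locally.

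## 1 Introduction

Moduli stabilization requires control of the Kähler potential, which is not protected by holomorphy. Its string loop corrections have been computed in toroidal orientifolds [1–4]. On a general Calabi–Yau one relies on the conjecture of Berg, Haack and Pajer (BHP) [5] and on scaling arguments [6,7], which leave the coefficient functions unknown. See [8] for a recent account.

An important step was taken by Kim [9], who studied the one-loop term $\frac{1}{2\kappa_4^2}\int\sqrt{-g}\,\delta E\,R$. He expressed it through the index of Cecotti, Fendley, Intriligator and Vafa [10] on the annulus, Möbius strip and Klein bottle:

$$
\delta E=\frac12\delta E_{\mathcal T}+\frac{\mathcal I}{2^{10}\pi^2},\qquad
\mathcal I=\frac12\int_0^\infty\frac{dt}{t^2}\,\big(Z_A+Z_M+8Z_K\big).\tag{1.1}
$$

Here $\delta E_{\mathcal T}$ is the moduli-independent torus term, and $Z_\sigma$ is the index on the surface $\sigma$. The formula in [9] has two further terms, which we show to be absent in Appendix B. The same index enters the dilaton kinetic term [11], and a large-volume method has recently been applied to its D1-instanton analogue [12].

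Three problems remained. The integral $\mathcal I$ was not evaluated. The term $\delta E$ is only one of three inputs to the Kähler potential. Finally, it is read off from an amplitude in which momentum conservation is relaxed by hand.

We shall first show that, exactly in $\alpha'$,

$$
\boxed{\ \mathcal I=-\frac{1}{2\pi^2}\,\langle\mathcal Q|\,(-1)^{F-\frac32}F\,\big(L_0+\bar L_0-\tfrac34\big)^{-2}\,|\mathcal Q\rangle\ }\tag{1.2}
$$

where $|\mathcal Q\rangle$ is the total Ramond–Ramond (RR) tadpole state of the internal CFT.

Next, let $Q$ be the RR charge current of all D-branes and O-planes, $\varrho$ their tension density, and $\Delta$ the Hodge Laplacian of the Ricci-flat metric. In units $2\pi\sqrt{\alpha'}=1$, the leading term at large volume is

$$
\boxed{\ \mathcal I=16\pi^2\,\mathcal D,\qquad \mathcal D=\|\Delta^{-1}Q\|^2-\|\Delta^{-1}\varrho\|^2\ }\tag{1.3}
$$

For a threefold of volume $\mathcal V\sim L^6$, this grows as $L^2$ in type IIB and as $L^4$ in type IIA.

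An independent supergravity computation, which uses no off-shell prescription, then gives

$$
\boxed{\ K^{(1)}=\frac{g_s^2}{2\mathcal V}\,\mathcal D=\frac{g_s^2}{32\pi^2\mathcal V}\,\mathcal I\ }\tag{1.4}
$$

At this order the index therefore determines the correction to the Kähler potential itself.

Equations (1.3) and (1.4) have two limitations.

- In O3/O7 models with curved seven-branes whose charge does not cancel locally, the $\alpha'^2$ curvature couplings contribute at the same order. We include only the D3 charge that they induce. The remainder does not depend on the D3-brane positions.
- Supergravity does not see local one-loop counterterms. In type IIB, a counterterm linear in the Kähler class would be comparable to (1.4). We show that $\mathcal I$ contains no such term, but we do not exclude it independently from $K$.

Several ideas used here are known. Closed string exchange was related to loop corrections of this kind in [7,13], and the tree channel is a standard tool for gauge thresholds [14]. Martucci [15] gave an implicit warped Kähler potential for F-theory, which will provide a check. The heterotic dual of the O9 correction was studied in [16], and the first-order O6 backreaction in [17]. Our contribution is the exact form (1.2), the explicit functional (1.3) for all three kinds of orientifold, and the equality (1.4) with its coefficient.

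In §2 we compute $K^{(1)}$ in supergravity. In §3 we derive (1.2) and (1.3). In §4 we apply and check the result, and in §5 we conclude. The appendices contain two geometric identities and the corrections to [9].

## 2 The Kähler potential at second order in the backreaction

### 2.1 Sources

We work on the covering threefold $X$, with string-frame Kähler form $\omega$, volume $\mathcal V$, and holomorphic three-form normalized by $|\Omega_3|^2=8$. The Planck mass is $M_P^2=2\pi\mathcal V/g_s^2$. We assume a supersymmetric Minkowski vacuum with no background flux, in which D-branes cancel the tadpoles. Large volume means $L\to\infty$ at fixed shapes and fixed quantized worldvolume fluxes.

Let $\Lambda$ be the adjoint of $\omega\wedge$. Two commuting operators act on forms: $J_I=i(p-q)$ on $(p,q)$-forms, and $J_\omega=\Lambda-\omega\wedge$. We treat all orientifolds together by setting

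| | $\Psi$ | $J$ | $J'$ |
|---|---|---|---|
| O6 | $\Omega_3$ | $J_I$ | $J_\omega$ |
| O3/O7 | $e^{i\omega}$ | $J_\omega$ | $J_I$ |
| O5/O9 | $-ie^{i\omega}$ | $J_\omega$ | $J_I$ |

In each case $J\Psi=3i\Psi$, $J'\Psi=0$ and $|\mathrm{Re}\,\Psi|^2=|\mathrm{Im}\,\Psi|^2=4$.

On $\ker J'$, the eigenvalues of $J$ are $\pm3i$, with eigenvectors $\Psi$ and $\bar\Psi$, and $\pm i$. We split a real form in $\ker J'$ accordingly as $\beta=\beta_3+\beta_1$. We write $(\,,)$ for the pointwise Hodge product and $\|\cdot\|$ for the $L^2$ norm. The Mukai pairing $\langle\,,\rangle$ has its sign fixed by $\langle\mathrm{Re}\,\Psi,\mathrm{Im}\,\Psi\rangle=4\,\mathrm{vol}$.

The current $Q$ is the source in the RR Bianchi identity, including the anomalous couplings [18]. Branes and their images count separately, so an ordinary O$p$-plane has charge $-2^{p-4}$. Supersymmetry and tadpole cancellation give

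$$
J'Q=0,\qquad (\mathrm{Re}\,\Psi,Q)=0,\qquad (\mathrm{Im}\,\Psi,Q)=\varrho,\qquad Q\ \text{exact}.\tag{2.1}
$$

The third relation fixes the sign of $Q$.

Let $P=\Delta^{-1}Q$ and $u=\Delta^{-1}\varrho$, where $\Delta^{-1}$ acts on the complement of the harmonic forms. The operators $J$ and $J'$, and contraction with $\Psi$, all commute with $\Delta$. Hence

$$
dP=0,\qquad J'P=0,\qquad P_3=\tfrac14\,u\,\mathrm{Im}\,\Psi,\tag{2.2}
$$

and

$$
\mathcal D=\|P\|^2-\|u\|^2=\|P_1\|^2-3\|P_3\|^2.\tag{2.3}
$$

For D3- and D5-branes the two norms diverge separately. We define their difference by

$$
\mathcal D=\int_0^\infty s\,ds\int_X\Big[(Q,e^{-s\Delta}Q)-\varrho\,e^{-s\Delta}\varrho\Big].\tag{2.4}
$$

The short-distance singularities cancel in the bracket, because the charge of a calibrated brane equals its tension.

### 2.2 The first-order solution

We shall use the following known description of $\mathcal N=1$ vacua [19,20]. A vacuum is specified by two compatible pure spinors $\mathcal Z$ and $T$. The spinor $\mathcal Z$ is closed and determines $J'$. The spinor $T$ is determined by its real part [21], which lies in $\ker J'$. At fixed $\mathcal Z$, the warp factor obeys $e^{6A}\propto1/\langle T,\bar T\rangle$. The remaining conditions are

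$$
dd'\,\mathrm{Re}\,T=Q,\qquad d\big(e^{2A}\,\mathrm{Im}\,T\big)=0,\qquad d':=[J',d].\tag{2.5}
$$

Without backreaction, $T=\Psi/g_s$ and $A=0$.

At fixed $\mathcal Z$ and fixed brane moduli, consider the solutions of the first equation in (2.5), modulo $d$-exact and $d'$-exact shifts. The real parts of the remaining chiral fields are affine coordinates on this space. The Kähler potential is [20]

$$
K=-3\log\mathcal N,\qquad \mathcal N=\frac14\int_X\langle\mathrm{Re}\,T,e^{2A}\mathrm{Im}\,T\rangle,\tag{2.6}
$$

and its first variation is given by

$$
\delta\mathcal N=\frac13\int_X\langle\delta\,\mathrm{Re}\,T,\,e^{2A}\mathrm{Im}\,T\rangle.\tag{2.7}
$$

We claim that (2.5) is solved to first order by

$$
\mathrm{Re}\,T=\frac{\mathrm{Re}\,\Psi}{g_s}+JP,\qquad e^{2A}\mathrm{Im}\,T=\frac{\mathrm{Im}\,\Psi}{g_s}+P.\tag{2.8}
$$

Appendix A gives $[J,d']=-d^\dagger$, and (2.2) gives $d'P=0$. Therefore

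$$
dd'(JP)=dd^\dagger P=\Delta P=Q,
$$

which is the first equation.

For the second, recall that a pure spinor can only vary along the $+3i$ and $+i$ eigenspaces of $J$. The variation $\delta\,\mathrm{Re}\,T=JP$ thus forces

$$
\delta\,\mathrm{Im}\,T=3P_3+P_1.
$$

The component $JP_3=\frac34u\,\mathrm{Re}\,\Psi$ rescales $T$ by $1+\frac34g_su$. It follows that

$$
e^{-4A}=1+g_su,\tag{2.9}
$$

which is the familiar warp factor of a brane with tension density $\varrho$. Combining these results,

$$
\delta\big(e^{2A}\mathrm{Im}\,T\big)=3P_3+P_1-\tfrac12u\,\mathrm{Im}\,\Psi=P.
$$

Since $P$ is closed, the claim follows.

### 2.3 The second-order term

We label a point of moduli space by the pair $(g_s,\Psi)$ for which $\mathrm{Re}\,\Psi/g_s+JP$ lies in the given affine class. This labelling contains the disk-level shifts of the chiral coordinates. We define $K^{(1)}$ by $K=K^{(0)}(g_s,\Psi)+K^{(1)}+O(g_s^3)$, where $K^{(0)}$ is the usual Calabi–Yau expression.

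We now expand $\mathcal N$ about its zeroth-order value $\mathcal V/g_s^2$. The term linear in $JP$ vanishes, because $JP$ has no harmonic part and $\mathrm{Im}\,\Psi$ is harmonic.

The next correction to $\mathrm{Re}\,T$ enters (2.7) paired with $\mathrm{Im}\,\Psi$. Its exact part drops out. There is also a part due to the readjustment of the sources, which takes one of three forms:

- A Hamiltonian isotopy of a Lagrangian brane $\Pi$, generated by a function $h$, contributes a multiple of $\int_\Pi h\,\mathrm{Im}\,\Omega_3$. This vanishes because $\Pi$ is special.
- A change of Hermitian metric on a gauge bundle contributes a term proportional to $\Lambda\mathcal F$, where $\mathcal F$ is the field strength. This vanishes by the Hermitian Yang–Mills equation.
- The change of $\mathrm{tr}\,R^2$ in O9 models contributes a term proportional to the Ricci tensor, which also vanishes.

The corresponding curvature term on a seven-brane need not vanish. This is the first limitation listed in §1.

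Only the quadratic term remains. By (2.7), (2.8) and the identity (A.2),

$$
\mathcal N=\frac{\mathcal V}{g_s^2}+\frac16\int_X\langle JP,P\rangle
=\frac{\mathcal V}{g_s^2}+\frac16\big(3\|P_3\|^2-\|P_1\|^2\big)
=\frac{\mathcal V}{g_s^2}-\frac{\mathcal D}{6}.
$$

Taking $-3\log\mathcal N$, we arrive at

$$
\boxed{\ K^{(1)}=\frac{g_s^2}{2\mathcal V}\Big(\|\Delta^{-1}Q\|^2-\|\Delta^{-1}\varrho\|^2\Big)\ }\tag{2.10}
$$

## 3 The index in the closed string channel

### 3.1 Strategy

The indices in (1.1) are the internal traces

$$
Z_A=\mathrm{Tr}_R\Big[(-1)^{F-\frac32}F\,e^{-2\pi t(L_0-\frac38)}\Big],\qquad
Z_K=\mathrm{Tr}_{RR}\Big[\Omega\,(-1)^{F-\frac32}F\,e^{-2\pi tH}\Big],\tag{3.1}
$$

with $H=L_0+\bar L_0-\frac34$. The index $Z_M$ is $Z_A$ with the parity $\Omega$ inserted. The open string traces include all Chan–Paton labels. For closed strings $F$ is the left-moving $U(1)$ charge. The phases of $\Omega$ are those of the vacuum amplitude.

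We take the constant multiplying $\mathcal I$ in (1.1) from [9]. It is tied to the prescription used there, and none of (1.2)–(1.4) depends on it.

The open string spectrum is unknown in general. However, each index is a one-point function of the $U(1)$ current, so it can be transformed to the closed string channel without that knowledge. At large volume, the closed strings that dominate are supergravity modes.

### 3.2 Annulus, Möbius strip and Klein bottle

Each surface is the quotient of a torus with periods $1$ and $\tau_\sigma$. In the tree channel, a closed string of circumference $p_\sigma$ propagates with the operator $e^{-\pi\ell H}$:

| $\sigma$ | $\tau_\sigma$ | $p_\sigma$ | $\ell$ | $\lvert dt\rvert/t^2$ |
|---|---|---|---|---|
| $A$ | $it$ | $t$ | $1/t$ | $d\ell$ |
| $M$ | $\frac12+it$ | $2t$ | $1/(4t)$ | $4\,d\ell$ |
| $K$ | $2it$ | $2t$ | $1/(2t)$ | $2\,d\ell$ |

Let $|B\rangle$ be the sum of the internal RR boundary states, and let $|C\rangle$ be the internal RR crosscap. They are normalized so that their overlaps, with $(-1)^F$ inserted, equal the path integrals on the three surfaces [22].

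By the doubling trick, the $U(1)$ current is holomorphic on the covering torus, so its one-point function is constant. The loop-channel charge is its integral along the period $1$. The tree-channel charge is its integral along the period $ip_\sigma$. The two insertions therefore differ by the factor $ip_\sigma$.

Define

$$
G_{XY}(\ell)=-\langle X|(-1)^{F-\frac32}F\,e^{-\pi\ell H}|Y\rangle .
$$

The Möbius strip can be read either as $BC$ or as $CB$, and we average the two. The table then gives

$$
Z_A=\ell\,G_{BB},\qquad Z_M=\ell\,(G_{BC}+G_{CB}),\qquad Z_K=\ell\,G_{CC}.\tag{3.2}
$$

The overall phase in $G_{XY}$ does not depend on the CFT. We confirm it in an example in §3.3.

Adding the three surfaces at equal $\ell$, we find

$$
\mathcal I=\frac12\int_0^\infty\ell\,d\ell\,\big(G_{BB}+4G_{BC}+4G_{CB}+16G_{CC}\big)
=\frac12\int_0^\infty\ell\,d\ell\;G_{\mathcal{QQ}},\tag{3.3}
$$

where $|\mathcal Q\rangle=|B\rangle+4|C\rangle$.

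The relative factor $4=2^{4/2}$ is the one that four non-compact Neumann directions give to a crosscap. For example, it converts the internal O$p$ charge $-2^{p-6}$ into $-2^{p-4}$. Thus $|\mathcal Q\rangle$ is the total RR tadpole state, and tadpole cancellation says that it has no component with $H=0$.

It follows that $G_{\mathcal{QQ}}$ decays exponentially at large $\ell$. At large $t$ the indices tend to constants, so the integral converges there too. Hence $\mathcal I$ is finite for any compact internal CFT whose tadpoles cancel.

Performing the integral gives (1.2). The sum over states in that formula is defined by inserting $e^{-\epsilon H}$ and sending $\epsilon\to0$.

### 3.3 Large volume

At large volume, the RR states with $H\ll1$ are differential forms with the $L^2$ inner product, and

$$
H=\frac{\alpha'}{2}\Delta=\frac{\Delta}{8\pi^2}.
$$

The component of $|\mathcal Q\rangle$ along these states is the current $Q$.

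The sum and difference of the left and right $U(1)$ charges act as $-iJ$ and $-iJ'$, up to signs and ordering. Since $J'Q=0$, the charge $F$ acts on $Q$ as $\pm iJ/2$. The operator $(-1)^{F-3/2}F$ therefore equals $\frac32$ on $Q_3$ and $-\frac12$ on $Q_1$. Using $Q_3=\frac14\varrho\,\mathrm{Im}\,\Psi$, we obtain

$$
G_{\mathcal{QQ}}(\ell)=\frac12\int_X\Big[(Q,e^{-\ell\Delta/8\pi}Q)-\varrho\,e^{-\ell\Delta/8\pi}\varrho\Big].\tag{3.4}
$$

To confirm the sign and normalization, take a D3-brane and a D7-brane separated by $x$ on a transverse torus of area $a$. Each of the two string orientations has Ramond ground states with $F=\pm\frac12$, and each such state contributes $-\frac12$. The oscillators cancel. Summing over windings $w$ and applying Poisson resummation,

$$
Z_A=-2\sum_we^{-2\pi t|x+w|^2}=-\frac{\ell}{a}\sum_ke^{-\ell k^2/8\pi+ik\cdot x}.
$$

This is exactly $\ell$ times the cross term of (3.4).

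We now insert (3.4) into (3.3), set $\ell=8\pi s$, and compare with (2.4). The result is

$$
\boxed{\ \mathcal I=\tfrac14(8\pi)^2\,\mathcal D=16\pi^2\,\mathcal D\ }\tag{3.5}
$$

Together with (2.10), this establishes (1.4).

The integral is dominated by $\ell\sim L^2$. A current of codimension $c$ scales as $L^{-c}$, so a pair of currents contributes $L^{10-c-c'}$. This is $L^4$ for O6 models and $L^2$ for O5/O9 models. It is also $L^2$ for O3/O7 models, where the D7–D7 term cancels, as we show in §4.1. We still have to check that the rest of the integral is smaller.

**Short cylinders.** The range $t\gtrsim L^2$ contributes $O(L^{-2})$. For $L^{-2}\ll\ell\ll L^2$, the integrand is a sum of local integrals over the branes and their intersections. In type IIA these loci have dimension at most three, so string-scale effects are at most $O(L^3)$.

In type IIB, the local terms of order $L^6$ and $L^4$ either belong to flat parallel branes or are linear in the Ricci tensor or in $\Lambda\mathcal F$. All of these vanish. The local terms of order $L^2$ are:

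- $|\mathcal F|^2$ and $|\mathrm{Riem}|^2$ on a nine-brane;
- the normal curvature and the squared second fundamental form on a seven-brane;
- the area of a five-brane or of an intersection curve.

Each already occurs for branes wrapping $T^2$ in a product $T^2\times M_4$, so its coefficient can be read off there. In such a product, $Z_\sigma$ is a Witten index on $M_4$ times a lattice sum on $T^2$. In the range considered, the lattice sum is proportional to the area divided by $t$.

By (3.2), the contribution to $G_{\mathcal{QQ}}$ is then independent of $\ell$, and equals the integral of $\omega$ against the index density. Summed over all sources, it is a multiple of $\int\langle Q,\omega\wedge Q\rangle$. This vanishes because $Q$ is exact. So $\mathcal I$ has no local term of order $L^2$.

**Higher-derivative couplings.** For $\ell\sim L^2$, corrections to the RR couplings and to $H$ are suppressed by powers of $\alpha'/L^2$. This suffices for O6 and O5/O9 models, where the non-vanishing sources all have the same codimension.

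In O3/O7 models, the D3 charge is itself smaller than the D7 charge by $L^{-4}$. The curvature couplings of the seven-branes start at order $\alpha'^2$, so they compete with it. They enter paired with the local D7 charge, and they do not involve the D3 positions. This is again the first limitation of §1.

## 4 The one-loop correction in explicit classes of models

### 4.1 O3/O7 orientifolds

Write $Q=Q^{(2)}+Q^{(4)}+Q^{(6)}$ according to form degree. The D7 and D3 densities are $\rho_7=\Lambda Q^{(2)}$ and $\rho_3=-{*Q^{(6)}}$, so that $\varrho=\rho_7+\rho_3$. The current $Q^{(4)}$ is the D5 charge induced by worldvolume flux.

The form $\Delta^{-1}Q^{(2)}$ is $i\partial\bar\partial$ of a function. Integration by parts shows that it has the same norm as its trace $\Delta^{-1}\rho_7$. The D7–D7 terms in $\mathcal D$ therefore cancel. The D3–D3 terms cancel pointwise. We are left with

$$
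\boxed{\ K^{(1)}=-\frac{g_s^2}{\mathcal V}\int_X\rho_3\,\Delta^{-2}\rho_7+\frac{g_s^2}{2\mathcal V}\,\|\Delta^{-1}Q^{(4)}\|^2\ }\tag{4.1}
$$

Let $f$ be a meromorphic function whose divisor is the D7 locus minus eight times the O7 locus. Then $\Delta\log|f|=-2\pi\rho_7$, and the first term of (4.1) becomes

$$
\frac{g_s^2}{2\pi\mathcal V}\int_X\rho_3\,\Delta^{-1}\log|f|.\tag{4.2}
$$

It requires only the scalar Green's function of $X$.

The functional $\mathcal D$ is homogeneous of degree one in the Kähler class. In Einstein frame, (4.1) is thus $g_s/\mathcal V_E$ times a function of degree one in the two-cycle volumes. This is the scaling of the Kaluza–Klein term of BHP [5], now with an explicit coefficient function. Its dependence on the Kähler class also shows that $\mathcal I$ is not fixed by F-term data alone, as had been hoped in [9].

Suppose next that every O7-plane carries an $SO(8)$ stack. Then $Q^{(2)}=0$ pointwise. Also $Q^{(4)}=0$, because an orthogonal bundle has traceless curvature. Hence

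$$
\mathcal D=0
$$

for any arrangement of D3-branes and O3-planes. The undetermined curvature term is proportional to the local D7 charge, so it vanishes as well. In these models, Kaluza–Klein exchange produces no BHP term of order $g_st_E/\mathcal V_E$.

### 4.2 Three checks

**Tori.** Let the seven-branes sit at points of a flat torus with area $a$ and complex structure $U$. For charges $q_3$ and $q_7$ separated by $x$, the first term of (4.1) gives

$$
-\frac{g_s^2\,a}{16\pi^4\mathcal V}\;q_3q_7\sum_{(m,n)\ne0}\frac{(\mathrm{Im}\,U)^2}{|n+mU|^4}\,e^{ik_{m,n}\cdot x},
$$

where $k_{m,n}$ runs over the dual lattice. This is the Eisenstein series of [1,2].

**F-theory.** A D3-brane at $x$ contributes $g_sk(x)/\mathcal V$ to $K$, where $k$ is the Kähler potential of the base [15]. The volume form of the base is proportional to $\mathrm{Im}\,\tau\,|\Omega_3|^2$, where $\tau$ is the axio-dilaton. Linearizing this condition gives

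$$
-\tfrac12\Delta\,\delta k=g_s\,\delta\,\mathrm{Im}\,\tau=g_s\Delta^{-1}\rho_7 .
$$

The correction to $K$ is therefore $-2g_s^2\Delta^{-2}\rho_7(x)/\mathcal V$. This agrees with (4.1), since $\rho_3$ contains both the brane and its image.

**Field theory.** At a small distance $r$ from a D7-brane, $\Delta^{-2}\rho_7$ contains the non-analytic term $r^2\log r/8\pi$. Equation (4.1) then gives

$$
K^{(1)}\supset-\frac{g_s^2}{4\pi\mathcal V}\,r^2\log r.
$$

In the open string channel there are two chiral multiplets of mass $m=2\pi r$. Each contributes $-m^2\log m^2/(32\pi^2M_P^2)$ to the Kähler potential [23]. With $M_P^2=2\pi\mathcal V/g_s^2$, the sign and coefficient agree.

### 4.3 O5/O9 and O6 orientifolds

In O5/O9 models, $Q$ is the four-form on the right-hand side of the Bianchi identity for $F_3$, and $\varrho=*(\omega\wedge Q)$. The correction is of order $g_s^2/L^4$. It vanishes for the standard embedding, where $Q=0$ pointwise.

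In O6 models, $Q=\sum_an_a\delta_{\Pi_a}$, with $n_a=-4$ on the O6-planes. Let $\mathcal G^{(p)}$ be the kernel of $\Delta^{-2}$ on $p$-forms, and let $\nu_a$ be the unit normal three-form of $\Pi_a$. Then

$$
K^{(1)}=\frac{g_s^2}{2\mathcal V}\sum_{a,b}n_an_b\int_{\Pi_a}\!\int_{\Pi_b}\Big[\nu_a(x)\cdot\mathcal G^{(3)}(x,y)\cdot\nu_b(y)-\mathcal G^{(0)}(x,y)\Big].\tag{4.3}
$$

The kernels behave as $|x-y|^{-2}$ at short distance, so every integral converges. This correction is of order $g_s^2/L^2$, and neither limitation of §1 applies to it.

## 5 Discussion and future directions

We found that the leading one-loop Einstein–Hilbert term and the second-order Kähler potential are both multiples of $\mathcal D$, which measures the mismatch between the fields sourced by charge and by tension. When $\mathcal D\neq0$, the correction exceeds the estimate $g_s^2/\mathcal V$ used in [9] by a factor $\mathcal V^{1/3}$ in type IIB, and by $\mathcal V^{2/3}$ in type IIA. In the $SO(8)$ models considered there, this enhancement is absent.

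Some questions remain.

- Equation (1.4) reads $M_P^2K^{(1)}=\mathcal I/16\pi$. A massive chiral multiplet contributes $-1$ to the index, and a massive vector multiplet contributes $+2$. With proper time $t/2\pi$, the same formula is then the sum of the field-theory one-loop Kähler potentials [23]. This suggests that it holds to all orders in $\alpha'$ for the three surfaces considered. We have not proved this.
- The remaining seven-brane curvature term requires the RR boundary and crosscap states at order $\alpha'^2$. The methods of [12] may provide them.
- Given a numerical Ricci-flat metric, (4.2) and (4.3) reduce to Poisson problems. It would be useful to evaluate them in models of moduli stabilization.

## A Two identities

The Kähler identities read $[\Lambda,\partial]=i\bar\partial^\dagger$ and $[\Lambda,\bar\partial]=-i\partial^\dagger$, while $\omega\wedge$ commutes with $\partial$ and $\bar\partial$. Since $[J_I,d]=i(\partial-\bar\partial)$, they give $[J_\omega,[J_I,d]]=-d^\dagger$. The operators $J_I$ and $J_\omega$ commute, so their order may be exchanged. For every orientifold type we thus have

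$$
[J,d']=-d^\dagger.\tag{A.1}
$$

The second identity, for the real forms $\beta\in\ker J'$ that occur in the text, is

$$
\langle J\beta,\beta\rangle=\big(3|\beta_3|^2-|\beta_1|^2\big)\,\mathrm{vol}.\tag{A.2}
$$

In type IIA, $\beta$ is a primitive three-form and $\langle\alpha,\beta\rangle=\alpha\wedge\beta$. The Hodge star equals $-i$ on $(3,0)$-forms and $+i$ on primitive $(2,1)$-forms. Hence $J\beta=-3{*\beta_3}+{*\beta_1}$, and (A.2) follows.

In type IIB, $\langle\alpha,\beta\rangle$ is the top component of $\alpha\wedge\lambda(\beta)$, where $\lambda=(-1)^{p(p-1)/2}$ on $p$-forms. Both sides of (A.2) are invariant under $SU(3)$ and $e^{\theta J}$. It therefore suffices to test one vector in each irreducible piece:

- For $\beta=\mathrm{Im}\,\Psi$, we have $J\beta=3\,\mathrm{Re}\,\Psi$, and both sides equal $12\,\mathrm{vol}$.
- For $\beta=\omega+\frac12\omega^3$, we have $J\beta=3+\frac12\omega^2$, and both sides equal $-12\,\mathrm{vol}$.
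- For a primitive $(1,1)$-form $\beta$, the left side is $\omega\wedge\beta\wedge\beta=-|\beta|^2\,\mathrm{vol}$.

## B Two corrections to the index formula

In [9], each integrand contains an additional term $\frac32(n^+-n^-)$, and the Klein bottle has an additional contribution from the odd spin structure. Both should be removed.

**The term $\frac32(n^+-n^-)$.** In the notation of [9], this term comes from the part of the massless characters proportional to $f_{3,1}-f_{3,-1}$. With $y=e^{2\pi iz}$, spectral flow to the Ramond sector gives

$$
q^{3/8}y^{3/2}f_{3,\pm1}\Big(z+\frac{1+\tau}{2},\tau\Big)=\frac1{\eta(\tau)}\sum_{m\equiv\pm1\ (\mathrm{mod}\ 3)}(-1)^m\,q^{(m+\frac32)^2/6}\,y^{m+\frac32}.
$$

The map $m\to-3-m$ exchanges the two sums, reverses their sign, and sends $z\to-z$. Their difference is therefore even in $z$, and its derivative at $z=0$ vanishes.

The value $-3$ used in [9] is the derivative taken without the factor $y^{3/2}$. That factor supplies the missing $\frac32\cdot2=3$. The spin-structure sum thus equals the index for the massless representations too, with no remainder.

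**The odd spin structure on the Klein bottle.** The term $\chi_f/96\pi$ was inferred in [9] by analogy with the torus. On the torus, the spacetime fermions have eight zero modes. These produce two $\epsilon$-tensors, and hence a parity-even amplitude.

On the Klein bottle, left- and right-movers are identified, so only four zero modes survive. They produce exactly one $\epsilon^{\mu\nu\rho\sigma}$, and every other contraction involves $\eta^{\mu\nu}$. The amplitude is parity-odd and cannot contribute to $\delta E$. This agrees with the toroidal computation [4], which uses only the even spin structures.
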